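\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\title{Additive Uniqueness for Sums of a Prime and a Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
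\begin{document}
\maketitle

\begin{abstract}
Let $f:\N\to\C$ be multiplicative and let $k\ge1$. We prove that if
$f(p+m^k)=f(p)+f(m^k)$ for all primes $p$ and all $m\ge1$, then $f$ is
the identity. De Koninck, K\'atai and Phong obtained this for squares
in 1997. We also solve $f(p+q+n_0)=f(p)+f(q)+f(n_0)$ for every shift
$n_0\ge1$, removing the restriction $n_0\le10^6$ from a theorem of
Chen, Fang, Yuan and Zheng. Both results follow from one
classification. Let $B\subseteq\N$ have greatest common divisor one
and satisfy a mean value estimate of Hua's type. If $f$ is nonzero at
some even integer and $f(p+b)-f(p)$ is independent of $p$ for each
$b\in B$, then $f$ is the identity, is constant, or vanishes at almost
all primes. The proof applies a restriction estimate for prime pairs
to the differences of $f$, and then compares these differences at $n$
and at a multiple of $n$. No numerical verification is used.
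\end{abstract}
\noindent{\small\textit{2020 Mathematics Subject Classification.}
Primary 11A25; Secondary 11N64, 11P32, 11P55, 39B52.\par}

\section{Introduction}
\label{sec:introduction}

Suppose that a multiplicative function $f$ satisfies
$f(p+m^3)=f(p)+f(m^3)$ for all primes $p$ and all $m\ge1$. Taking
$m=1$ and $m=7$, we see that $f(p+343)-f(p+1)$ has the same value
$\delta$ for every prime $p$. The primes $19$, $59$, $401$ and $743$
give
\[
 \delta=f(362)-f(20)=f(402)-f(60)=f(744)-f(402)=f(1086)-f(744).
\]
The last three differences telescope. Since $60=3\cdot20$ and
$1086=3\cdot362$, we obtain
\[
 f(3)\,\delta=f(1086)-f(60)=3\delta .
\]
Thus $f(3)=3$ unless $\delta=0$. To treat all exponents in this way,
one needs a supply of telescoping identities that does not depend on
a search, and one must deal with the case in which the common
difference vanishes. This paper does both. Throughout, multiplicative
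functions are complex-valued and satisfy $f(1)=1$.

\begin{maintheorem}[A prime plus a power]\label{main:powers}
Let $k\ge1$. If a multiplicative function $f$ satisfies
\[
 f(p+m^k)=f(p)+f(m^k)
\]
for all primes $p$ and all integers $m\ge1$, then $f(n)=n$ for all $n$.
\end{maintheorem}

Problems of this kind go back to Spiro \cite{Spiro}. She proved that
a multiplicative function with $f(p+q)=f(p)+f(q)$ for all primes $p,q$
is the identity unless it vanishes at every prime. De Koninck, K\'atai
and Phong \cite{DKP} proved the case $k=2$ of
Theorem~\ref{main:powers}. For further work on equations of the shape
$f(a+b)=g(a)+h(b)$, see K\'atai and Phong \cite{KP}. To our knowledge,
the problem for a general exponent has remained open. An induction on
$n$ would need initial values and prime representations for each $k$
separately, and the $k$th powers less than $n$ offer few
representations when $k$ is large.

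A similar dependence on a parameter arises when Spiro's equation is
shifted. Chen, Fang, Yuan and Zheng \cite{CFYZ} proved the following
statement for $1\le n_0\le10^6$.

\begin{maintheorem}[Two primes and an arbitrary shift]\label{main:shift}
Let $n_0\ge1$. If a multiplicative function $f$ is nonzero at some
prime and satisfies
\[
 f(p+q+n_0)=f(p)+f(q)+f(n_0)
\]
for all primes $p,q$, then $f(n)=n$ for all $n$.
\end{maintheorem}

Both theorems rest on a single counting property of the second
summand. Call $B\subseteq\N$ a \emph{Hua set} if there are constants
$s\in\N$ and $C>0$ such that, for infinitely many $N$, some nonempty
set $B_N\subseteq B\cap[1,N]$ satisfies
\begin{equation}\label{eq:hua}
 \#\{(b_1,\ldots,b_{2s})\in B_N^{2s}:
       b_1+\cdots+b_s=b_{s+1}+\cdots+b_{2s}\}
 \le C\,\frac{|B_N|^{2s}}{N}.
\end{equation}
Examples include the $k$th powers, translates of the primes, and the
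values of a polynomial at the primes
(Proposition~\ref{prop:examples}). The property passes to supersets,
and it survives if each $B_N$ is replaced by a fixed positive
proportion of its elements. No equidistribution of $B$ is assumed.

\begin{maintheorem}[Classification]\label{main:classification}
Let $B$ be a Hua set whose elements have greatest common divisor one.
Let $f$ be a multiplicative function that is nonzero at some even
integer, and suppose that there is a function $h:B\to\C$ with
\begin{equation}\label{eq:main}
 f(p+b)=f(p)+h(b)\qquad\text{for all primes $p$ and all $b\in B$}.
\end{equation}
Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $f(n)=n$ for all $n$.
\item[(ii)] $f(n)=1$ for all $n$, and $h=0$.
\item[(iii)] $f(p)=0$ for almost all primes $p$, and $h=0$.
\end{enumerate}
In particular, if $f(p+b)=f(p)+f(b)$ for all $p$ and all $b\in B$,
and $f(b)\ne0$ for some even $b\in B$, then $f$ is the identity.
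\end{maintheorem}

Here ``almost all'' refers to natural density within the primes.
Example~\ref{ex:hypotheses} shows that none of the three hypotheses
on $B$ and $f$ can simply be omitted.

For sums of primes alone, Spiro's theorem was extended to three
summands by Fang \cite{Fang} and to any number of summands by Dubickas
and \v Sarka \cite{DS}. Nelson \cite{Nelson} proved that every function
on the odd primes which respects equal pair sums is affine. When $B$
is a translate of the primes, this already determines the form of $f$
on the odd primes. His proof realizes an identity by means of
auxiliary primes and then cancels them. We use a cancellation of that
type in Section~\ref{sec:values}, but for a sparse set $B$ the
auxiliary primes are not supplied by the theory of linear equations
in primes.

We work instead with differences of $f$ on a set of integers of
positive density. If $n-b$ and $n'-b$ are both prime, then
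\eqref{eq:main} gives $f(n')-f(n)=f(n'-b)-f(n-b)$. Averaging over $b$
turns this identity into a convolution, which is almost periodic.
For many shifts $y$ we deduce that
\[
 f(n+y)-f(n)=f(n'+y)-f(n')
\]
for most of the relevant pairs $(n,n')$
(Proposition~\ref{prop:differences}). Telescoping then gives either
$f(a)=a$ or an almost periodicity of $f$ itself. In the second case
Hal\'asz's theorem shows that $f$ resembles a Dirichlet character.
Our use of restriction estimates and Bohr sets follows Green
\cite{Green} and Green--Tao \cite{GT}. The passage from mean values to
exact values, by averaging over characters of the value group, is in
the spirit of Ruzsa's work \cite{Ruzsa} on group-valued multiplicative
functions.

The letters $p,q,\ell$ denote primes. A set $S$ of primes is
\emph{thin} if $\sum_{\ell\in S}1/\ell<\infty$. We write
$e(\theta)=e^{2\pi i\theta}$ and
$\widehat\alpha(\theta)=\sum_n\alpha(n)e(n\theta)$, and $\|\cdot\|_t$
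is the norm of $L^t(\mathbb R/\Z)$. We also put
$\Delta_yf(n)=f(n+y)-f(n)$.

Section~\ref{sec:hua} collects the properties of Hua sets.
Section~\ref{sec:pairs} proves the statement about differences, which
does not use multiplicativity. Section~\ref{sec:values} determines $f$
at the primes outside a thin set, and Section~\ref{sec:classification}
completes the three proofs. Section~\ref{sec:questions} lists some
remaining problems.

\section{Hua sets}
\label{sec:hua}

\subsection{Examples and congruence restrictions}

\begin{proposition}[Examples]\label{prop:examples}
Each of the following is a Hua set.
\begin{enumerate}
\item[(a)] A set of positive upper density.
\item[(b)] The set $\{q+n_0:q\text{ prime}\}$, for $n_0\ge0$.
\item[(c)] The set of $k$th powers, for $k\ge1$.
\item[(d)] The set of positive values $F(q)$ at primes $q$, where
$F\in\Z[X]$ is nonconstant and has positive leading coefficient.
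\end{enumerate}
\end{proposition}
\begin{proof}
Take $B_N=B\cap[1,N]$. In (a) use $s=1$. In (b) use $s=2$ and the
sieve bound $O\bigl(nN/(\varphi(n)\log^2N)\bigr)$ for the number of
representations of $n\le2N$ by two primes \cite{HR}, together with
\begin{equation}\label{eq:totient}
 \sum_{n\le x}\bigl(n/\varphi(n)\bigr)^2\ll x.
\end{equation}

In the other cases it suffices that every $n\le sN$ has
$O(|B_N|^s/N)$ representations by $s$ elements of $B$. For (c) with
$k\ge2$, the asymptotic formula in Waring's problem gives
$O(n^{s/k-1})$ representations when $s>2^k$ \cite[Ch.~2]{Vaughan}.
For (d), put $k=\deg F$. Hua's asymptotic formula in the
Waring--Goldbach problem for polynomials gives
$O(n^{s/k-1}(\log 2n)^{-s})$ representations when $s$ is large
\cite[Ch.~VII]{Hua}. Here $|B_N|\asymp N^{1/k}/\log N$, so the bound
is again sufficient.
\end{proof}

Part (d) is not needed for Theorems~\ref{main:powers}
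and~\ref{main:shift}.

\begin{lemma}\label{lem:classes}
Let $B$ be a Hua set. There is $a_0\ge3$ with the following property.
If $a$ is a product of at most two primes greater than $a_0$, then the
sets $B_N$ in \eqref{eq:hua} can be chosen to consist of integers
coprime to $a$, all lying in one residue class modulo $6$ that is
independent of $N$. The case $a=1$ is included.
\end{lemma}
\begin{proof}
Suppose that a proportion $\beta$ of $B_N$ is divisible by $\ell$.
Sums of $s$ such elements take at most $sN/\ell$ values, so
Cauchy--Schwarz and \eqref{eq:hua} give $\beta^{2s}\le Cs/\ell$.
Choose $a_0$ so that this forces $\beta\le1/4$ for $\ell>a_0$.
At least half of $B_N$ is then coprime to $a$. Keep the most popular
class modulo $6$ among these elements, and pass to a subsequence on
which the class is constant. Then \eqref{eq:hua} holds with $12^{2s}C$
in place of $C$.
\end{proof}

From now on $N$ tends to infinity along such a sequence, and $\sigma$
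denotes the uniform probability measure on $B_N$. The left side of
\eqref{eq:hua} equals $|B_N|^{2s}\int_0^1|\widehat\sigma|^{2s}$.
After increasing $s$ by one, we therefore have $s\ge2$ and
\begin{equation}\label{eq:moment}
 \int_0^1|\widehat\sigma|^{2s}
 \le\int_0^1|\widehat\sigma|^{2s-2}\ll\frac1N .
\end{equation}

\subsection{Almost periods}

For $\eta>0$, call an integer $y\in[1,N]$ an \emph{$\eta$-period} if
\[
 \int_0^1|\widehat\sigma(\theta)|^{2s}\,|e(y\theta)-1|^{2s}\,d\theta
 \le\frac\eta N .
\]

\begin{lemma}\label{lem:periods}
For every $\eta>0$ and $D\in\N$ there is $c>0$ such that, for all
large $N$, at least $cN$ multiples of $D$ are $\eta$-periods.
\end{lemma}
\begin{proof}
Let $0<\tau<1$ and $E=\{\theta:|\widehat\sigma(\theta)|\ge\tau\}$.
Choose a maximal set $\theta_1,\ldots,\theta_J\in E$ with mutual
distances greater than $\tau/(2\pi N)$. The function $\widehat\sigma$
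has Lipschitz constant at most $2\pi N$. Hence
$|\widehat\sigma|\ge\tau/2$ on the disjoint arcs of radius
$\tau/(4\pi N)$ about these points, and \eqref{eq:moment} bounds $J$
independently of $N$.

Suppose that $1\le y\le N$ and that each $y\theta_j$ is within $\tau$
of an integer. Then $y\theta$ is within $2\tau$ of an integer for every
$\theta\in E$. Splitting the integral over $E$ and its complement,
and using \eqref{eq:moment}, gives
\[
 \int_0^1|\widehat\sigma(\theta)|^{2s}|e(y\theta)-1|^{2s}\,d\theta
 \ll\frac{\tau^{2s}+\tau^2}{N}.
\]
Fix $\tau$ so that this is at most $\eta/N$.

Divide $(\mathbb R/\Z)^J$ into $\lceil1/\tau\rceil^J$ boxes of side at
most $\tau$. One box contains $(x\theta_1,\ldots,x\theta_J)$ for at
least $N/(D\lceil1/\tau\rceil^J)$ multiples $x$ of $D$ in $[0,N]$.
Subtracting the least of these multiples from the others gives the
required periods.
\end{proof}

\section{Pairs of primes with a common shift}
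\label{sec:pairs}

Fix an integer $H\ge4$ and put $I=(N,HN]$. For $w\ge3$ let
$W=\prod_{\ell\le w}\ell$, and define
\[
 \nu(n)=(\log n)\,\one_{n\in I,\ n\text{ prime}},\qquad
 \nu_w(n)=\frac{W}{\varphi(W)}\,\one_{n\in I,\ (n,W)=1}.
\]
We always take $N$ large in terms of $w$. Implied constants may
depend on $H$, on the constants in \eqref{eq:moment}, and on the
exponents of the norms. They do not depend on $w$ or $N$.

\subsection{The local model}

We use the restriction theorem of Green and Tao
\cite[Props.~3.1 and~4.2, and the proof of Thm.~1.1]{GT} in the
following form. For $t>2$, for arbitrary coefficients $|c(n)|\le1$,
and for $0<|d|\le HN$,
\begin{align}
 \Bigl\|\sum_nc(n)\nu(n)e(n\theta)\Bigr\|_t
   &\ll N^{1-1/t},\label{eq:restriction-one}\\
 \Bigl\|\sum_nc(n)\nu(n)\nu(n+d)e(n\theta)\Bigr\|_t
   &\ll\frac{|d|}{\varphi(|d|)}\,N^{1-1/t}.\label{eq:restriction-two}
\end{align}
The first estimate is due to Bourgain \cite{Bourgain}. The second
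comes from an upper bound sieve, and it makes no assertion that prime
pairs with difference $d$ exist.

\begin{lemma}\label{lem:model-one}
Let $\nu'$ be the restriction of $\nu$ to a fixed set containing
almost all primes. For every $t>2$ we have
$\|\widehat\nu_w\|_t\ll N^{1-1/t}$ and
\[
 \lim_{w\to\infty}\ \limsup_{N\to\infty}\
 N^{1/t-1}\,\|\widehat{\nu'}-\widehat\nu_w\|_t=0 .
\]
\end{lemma}
\begin{proof}
Expanding the coprimality condition in Ramanujan sums gives
\[
 \widehat\nu_w(\theta)=\sum_{r\mid W}\frac{\mu(r)}{\varphi(r)}
     \sum_{\substack{j\bmod r\\(j,r)=1}}\widehat\one_I(\theta-j/r).
\]
For fixed $w$ the points $j/r$ are separated, and each summand is
bounded away from its own peak. Thus
\[
 \|\widehat\nu_w\|_t^t\ll N^{t-1}\sum_r\varphi(r)^{1-t}\ll N^{t-1}.
\]

By Vinogradov's estimate and the Siegel--Walfisz theorem
\cite[Ch.~3]{Vaughan}, the sum $\widehat\nu(\theta)$ is $o(N)$ on the
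minor arcs, and on the major arc about $j/r$ it equals
$\mu(r)\varphi(r)^{-1}\widehat\one_I(\theta-j/r)+o(N)$.
A squarefree $r\nmid W$ has $\varphi(r)\ge w-1$. Moreover
$\sum_n|\nu(n)-\nu'(n)|=o(N)$. Hence
$\|\widehat{\nu'}-\widehat\nu_w\|_\infty\ll N/w$.
Interpolate between this estimate and the $L^{t_0}$ bounds for
$\widehat{\nu'}$ and $\widehat\nu_w$, where $2<t_0<t$.
\end{proof}

The following weights count common shifts from $B_N$:
\[
 R(n,n')=\sum_b\sigma(b)\nu(n-b)\nu(n'-b),\qquad
 R_w(n,n')=\sum_b\sigma(b)\nu_w(n-b)\nu_w(n'-b).
\]
On the square $(2N,HN]^2$, the function $R_w$ has period $W$ in each
variable separately. For a finitely supported function $G$ on $\Z^2$,
put $\|G\|^2=N^{-2}\sum_{n,n'}|G(n,n')|^2$.

\begin{lemma}\label{lem:model-two}
We have $\|R\|\ll1$ and $\|R_w\|\ll1$, and
\[
 \lim_{w\to\infty}\limsup_{N\to\infty}\|R-R_w\|=0 .
\]
\end{lemma}
\begin{proof}
Let $G(n,n')=\sum_b\sigma(b)\alpha(n-b)\beta(n'-b)$, and put
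$t=4s/(2s-1)>2$. Since $2/t+2/t+1/s=2$, Parseval's identity and
Young's inequality give
\[
 N^2\|G\|^2
 =\iint|\widehat\alpha(\theta)|^2|\widehat\beta(\theta')|^2
       |\widehat\sigma(\theta+\theta')|^2\,d\theta\,d\theta'
 \le\|\widehat\alpha\|_t^2\,\|\widehat\beta\|_t^2\,
     \|\widehat\sigma\|_{2s}^2 .
\]
By \eqref{eq:moment},
\[
 \|G\|\ll\bigl(N^{1/t-1}\|\widehat\alpha\|_t\bigr)
         \bigl(N^{1/t-1}\|\widehat\beta\|_t\bigr).
\]
Apply this to the pairs $(\nu,\nu)$, $(\nu_w,\nu_w)$,
$(\nu-\nu_w,\nu)$ and $(\nu_w,\nu-\nu_w)$, using
\eqref{eq:restriction-one} and Lemma~\ref{lem:model-one}.
\end{proof}

\subsection{Equality of differences}

The next statement places no bound on the size of $f$. We apply
characters to its values before using any estimate.

\begin{proposition}[Equal differences]\label{prop:differences}
Let $f:\N\to\C$ be any function satisfying \eqref{eq:main}.
For every $\eta$-period $y$,
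\[
 \sum_{\substack{n,n'\ge1\\ \Delta_yf(n)\ne\Delta_yf(n')}}R(n,n')^2
 \ll\eta^{1/s}N^2 .
\]
\end{proposition}
\begin{proof}
Let $\xi$ be a homomorphism from the additive group of $\C$ to the
unit circle, not necessarily continuous. Put
\[
 T_\xi(n,n')=\xi\bigl(f(n')-f(n)\bigr)R(n,n'),
\]
with value zero outside the support of $R$. If $b\in B$ and both
$n-b$ and $n'-b$ are prime, then $f(n')-f(n)=f(n'-b)-f(n-b)$.
Therefore
\[
 T_\xi(n,n+d)=(\alpha_d*\sigma)(n),\qquad
 \alpha_d(m)=\xi\bigl(f(m+d)-f(m)\bigr)\nu(m)\nu(m+d).
\]
Take $d\ne0$ and $t=2s/(s-1)$. By Parseval's identity, H\"older's
inequality and \eqref{eq:restriction-two},
\begin{align*}
 \sum_n|T_\xi(n+y,n+d+y)-T_\xi(n,n+d)|^2
 &=\int_0^1|\widehat\alpha_d(\theta)|^2|\widehat\sigma(\theta)|^2
       |e(y\theta)-1|^2\,d\theta\\
 &\le\|\widehat\alpha_d\|_t^2\,(\eta/N)^{1/s}
 \ll\Bigl(\frac{|d|}{\varphi(|d|)}\Bigr)^2\eta^{1/s}N .
\end{align*}
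Only $|d|\le HN$ contributes. By \e\-quation \eqref{eq:totient},
\begin{equation}\label{eq:almost-periodic}
 \sum_{n\ne n'}|T_\xi(n+y,n'+y)-T_\xi(n,n')|^2\ll\eta^{1/s}N^2,
\end{equation}
uniformly in $\xi$. The trivial character gives the same bound for $R$.

For $n,n'\ge1$ the triangle inequality yields
\begin{multline*}
 R(n,n')\,\bigl|\xi\bigl(\Delta_yf(n')-\Delta_yf(n)\bigr)-1\bigr|\\
 \le|T_\xi(n+y,n'+y)-T_\xi(n,n')|+|R(n+y,n'+y)-R(n,n')|.
\end{multline*}
The left side vanishes when $n=n'$. Square this inequality, sum over
$n\ne n'$, and apply \eqref{eq:almost-periodic}. Finally integrate over
the compact dual of the discrete group $\C$, with Haar probability
measure. Since $\int|\xi(z)-1|^2\,d\xi=2$ for every $z\ne0$, the
proposition follows.
\end{proof}

\section{The values at the primes}
\label{sec:values}

In this section $B$, $f$ and $h$ satisfy the hypotheses of
Theorem~\ref{main:classification}. Put $Z=\{\ell:f(\ell)=0\}$.
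Whenever sets $B_N$ have been chosen by Lemma~\ref{lem:classes}, we
choose a power of two $u$ as follows. If their elements are even,
take $u=1$. If their elements are odd, take $u=2^j$ with $j\ge1$ and
$f(2^j)\ne0$. This is possible because $f$ is nonzero at some even
integer. In both cases
\begin{equation}\label{eq:parity}
 f(u)\ne0,\qquad u-b\text{ is odd for every }b\in B_N .
\end{equation}

\subsection{Functions with many zeros}

\begin{proposition}\label{prop:zeros}
If $Z$ is not thin, then $h=0$ and $f(p)=0$ for almost all primes $p$.
\end{proposition}
\begin{proof}
Fix $b\in B$. For $\ell\nmid b$, the primes $p$ with $\ell\mid p+b$
and $\ell^2\nmid p+b$ have relative density $1/\ell$. Any finite
number of these conditions are independent, by the prime number
theorem for progressions. Since $\prod_{\ell\in Z}(1-1/\ell)=0$, we
have $f(p+b)=0$ for almost all $p$. Thus $f(p)=-h(b)$ for almost all
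$p$. It follows that $h$ is a constant, say $-z$, and that
$P'=\{p:f(p)=z\}$ contains almost all primes. We must show that $z=0$.

Apply Lemma~\ref{lem:classes} with $a=1$, take $H=4u$, and let $\nu'$
be the restriction of $\nu$ to $P'$. Consider
\[
 \Sigma=\sum_b\sigma(b)\sum_m\nu'(m)\nu'(um-b)
 =\int_0^1\widehat{\nu'}(u\theta)\,
   \overline{\widehat{\nu'}(\theta)\,\widehat\sigma(\theta)}\,d\theta .
\]
Let $\Sigma_w$ be the same sum with $\nu_w$ in place of $\nu'$.
If $m$ is odd, then so is $um-b$, by \eqref{eq:parity}. At each odd
prime, coprimality of $m(um-b)$ excludes at most two classes of $m$.
Counting only $m\in(2N,3N]$, we obtain
\[
 \Sigma_w\ge N\prod_{\ell\ge3}\frac{1-2/\ell}{(1-1/\ell)^2}\gg N .
\]
Apply H\"older's inequality with exponents $t,t,2s$, where
$t=4s/(2s-1)$. Together with \eqref{eq:moment} and
Lemma~\ref{lem:model-one}, it shows that
$\limsup_N|\Sigma-\Sigma_w|/N\to0$ as $w\to\infty$.
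Hence $\Sigma>0$ for large $N$. There are therefore odd primes
$p,q\in P'$ and $b\in B$ with $p+b=uq$. Now
\[
 f(u)z=f(uq)=f(p)+h(b)=0,
\]
and $f(u)\ne0$.
\end{proof}

\subsection{Comparing an integer with its multiple}

For the rest of the section assume that $Z$ is thin. Let $a>1$ be a
product of at most two primes greater than $a_0$, with
$a\equiv1\pmod6$. Choose $B_N$ by Lemma~\ref{lem:classes}, choose $u$
as above, and take $H=4a$. Define
\[
 \A=\{n\in(2N,3N]:n=um,\ m\text{ squarefree},\ (m,2a)=1,\
                  \ell\nmid m\text{ for all }\ell\in Z\}.
\]
Every $n\in\A$ is coprime to $a$ and satisfies $f(n)\ne0$. We shall
compare the differences of $f$ at $n$ and at $an$ through a third
integer $n'$.

\begin{lemma}\label{lem:pivot}
There is $\gamma>0$ such that, for all large $N$, the set
\[
 \Omega=\{(n,n')\in\A\times(2N,3N]:
             R(n,n')\ge\gamma,\ R(an,n')\ge\gamma\}
\]
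has at least $\gamma N^2$ elements.
\end{lemma}
\begin{proof}
For $w\ge a$, let $\A_w\supseteq\A$ be defined by imposing the
conditions on $m$ only at the primes $\ell\le w$.

\emph{The count in the model.}
Fix $b,b'\in B_N$. We count the pairs $(n,n')\in\A_w\times(2N,3N]$ for
which
\[
 n-b,\qquad n'-b,\qquad an-b',\qquad n'-b'
\]
are all coprime to $W$. The conditions at different primes are
independent. At $2$, the condition that $n/u$ be an odd integer makes
$n-b$ and $an-b'$ odd. Since $b\equiv b'\pmod2$, the local density is
$1/(4u)$. At $3$ we have $a\equiv1$ and $b\equiv b'$. It is enough
that $n\not\equiv0,b$ and $n'\not\equiv b$, so the density is at least
$2/9$.

Now let $5\le\ell\le w$. The variable $n'$ must avoid at most two
classes. If $\ell\mid a$, then $\ell\nmid an-b'$ because $(a,b')=1$,
and $n$ need only avoid the classes $0$ and $b$. If $\ell\nmid a$,
then $n$ must avoid at most two classes modulo $\ell$, as well as the
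multiples of $\ell^2$, or of $\ell$ when $\ell\in Z$. In all cases
the density is at least
\[
 \Bigl(1-\frac2\ell\Bigr)
 \Bigl(1-\frac2\ell-\frac1{\ell^2}-\frac{\one_{\ell\in Z}}{\ell}\Bigr)>0 .
\]
After division by $(1-1/\ell)^4$ these numbers have a positive
infinite product, because $Z$ is thin. Averaging over $b$ and $b'$
gives a constant $c_0>0$, independent of $w$, such that
\begin{equation}\label{eq:model-count}
 \sum_{n\in\A_w}\ \sum_{2N<n'\le3N}R_w(n,n')R_w(an,n')\ge c_0N^2
\end{equation}
for all $N$ large in terms of $w$.

\emph{Passage to the primes.}
For any $G$ and $G'$, Cauchy--Schwarz gives
\begin{equation}\label{eq:dilation-cs}
 \sum_{n,n'}|G(n,n')G'(an,n')|\le N^2\,\|G\|\,\|G'\| .
\end{equation}
Let $\rho>0$ be small. By Lemma~\ref{lem:model-two} there is
$w_1\ge a$ such that $\limsup_N\|R-R_w\|<\rho$ for every $w\ge w_1$.
Put
\[
 K=\prod_{\ell\le w_1}(1-1/\ell)^{-2},\qquad R^*=\min(R,K).
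\]
As $R_{w_1}\le K$, we have $\|R-R^*\|\le\|R-R_{w_1}\|$. Consequently
$\|R^*-R_w\|\le2\rho$ for each fixed $w\ge w_1$ and all large $N$.
The norms of $R^*$ and $R_w$ are bounded independently of $w$ and
$w_1$. If $\rho$ is small enough, \eqref{eq:dilation-cs} therefore
allows us to replace $R_w$ by $R^*$ in \eqref{eq:model-count}, with
$c_0/2$ in place of $c_0$.

With $K$ now fixed, choose $w\ge w_1$ so large that
\[
 |\A_w\setminus\A|
 \le3N\Bigl(\sum_{\ell>w}\frac1{\ell^2}
          +\sum_{\ell\in Z,\ \ell>w}\frac1\ell\Bigr)
 \le\frac{c_0N}{4K^2}.
\]
Then
\[
 \sum_{n\in\A}\ \sum_{2N<n'\le3N}R^*(n,n')R^*(an,n')\ge\frac{c_0N^2}4 .
\]
The pairs outside $\Omega$ contribute at most $\gamma KN^2$, and those
in $\Omega$ contribute at most $K^2|\Omega|$. The choice
$\gamma=c_0/(8K^2)$ proves the lemma.
\end{proof}

\begin{proposition}[Cancellation]\label{prop:cancellation}
Suppose that $f(a)\ne a$. There is $c>0$ such that, for all large $N$,
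at least $cN$ integers $y\in[1,N]$ have the following property:
$f(n+y)=f(n)$ for at least three quarters of the pairs
$(n,n')\in\Omega$.
\end{proposition}
\begin{proof}
We shall choose $w$ large and $\eta$ small in terms of $a$ and
$\gamma$. By Lemma~\ref{lem:periods}, it is enough to prove the
property for every $\eta$-period $y$ divisible by $aW$.

Let $(n,n')\in\Omega$ and $0\le j<a$. Both $an$ and $an+jy$ lie in
$(2N,HN]$, so $R_w(an+jy,n')=R_w(an,n')$. If $R(an+jy,n')<\gamma/2$,
then $|R-R_w|\ge\gamma/4$ at one of these two points. Hence
\begin{equation}\label{eq:all-shifts}
 R(an+jy,n')\ge\gamma/2\qquad(0\le j<a)
\end{equation}
for all but $32a\gamma^{-2}\|R-R_w\|^2N^2$ pairs in $\Omega$.

By Proposition~\ref{prop:differences}, there are only
$O(\gamma^{-2}\eta^{1/s}N^2)$ pairs $(m,n')$ with
$R(m,n')\ge\gamma/2$ and $\Delta_yf(m)\ne\Delta_yf(n')$.
Each map $n\mapsto an+jy$ is injective. Thus, after discarding a
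further $O(a\gamma^{-2}\eta^{1/s}N^2)$ pairs, \eqref{eq:all-shifts}
gives
\begin{equation}\label{eq:common-difference}
 \Delta_yf(n)=\Delta_yf(n')=\Delta_yf(an+jy)\qquad(0\le j<a).
\end{equation}
Fix $w$ and $\eta$ so that at most $\gamma N^2/4$ pairs are discarded
in total.

For each remaining pair, both $n$ and $n+y$ are coprime to $a$, since
$a\mid y$. Multiplicativity and \eqref{eq:common-difference} give
\[
 f(a)\,\Delta_yf(n)=f(an+ay)-f(an)
 =\sum_{j=0}^{a-1}\Delta_yf(an+jy)=a\,\Delta_yf(n).
\]
Since $f(a)\ne a$, we conclude that $\Delta_yf(n)=0$.
\end{proof}

\subsection{The almost periodic case}

For functions $\psi,\psi'$ from the primes to the closed unit disc, set
\[
 \D(\psi,\psi';x)^2=\sum_{\ell\le x}
       \frac{1-\Re\psi(\ell)\overline{\psi'(\ell)}}{\ell},
 \qquad \D(\psi,\psi')=\D(\psi,\psi';\infty).
\]
This distance satisfies the triangle inequality and
\begin{equation}\label{eq:product-distance}
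 \D(\psi_1\psi_2,\psi_1'\psi_2')\le\D(\psi_1,\psi_1')+\D(\psi_2,\psi_2');
\end{equation}
see \cite{GS}. Also $\D(1,n^{it})=\infty$ for real $t\ne0$.

We need the following standard consequence of the theorems of
Montgomery--Vaughan \cite{MV} and Hal\'asz \cite{Halasz}. The former
places $\theta$ within $O_\varepsilon(1/x)$ of a rational with bounded
denominator. Partial summation and expansion in Dirichlet characters
then reduce the statement to the latter.

\begin{theorem}[Hal\'asz, Montgomery--Vaughan]\label{thm:inverse}
For every $\varepsilon>0$ there is an integer $L$ with the following
property. Let $x\ge L$, let $\psi$ be multiplicative with
$|\psi|\le1$, and suppose that
$|\sum_{n\le x}\psi(n)e(n\theta)|\ge\varepsilon x$ for some real
$\theta$. Then $\D(\psi,\chi(n)n^{it};x)\le L$ for some Dirichlet
character $\chi$ of modulus at most $L$ and some $t\in[-L,L]$.
\end{theorem}

\begin{proposition}\label{prop:character}
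If $f(a)\ne a$, then there is a Dirichlet character $\chi$ such that
$f(\ell)=\chi(\ell)$ outside a thin set of primes.
\end{proposition}
\begin{proof}
Let $\xi$ be any homomorphism from $\C^\times$ to the unit circle.
Put $\xi(0)=0$ and $\psi=\xi\circ f$. Then $\psi$ is multiplicative,
and $|\psi|=1$ on $\A$.

\emph{A large exponential sum.}
Let $v(n)=N^{-1}\#\{n':(n,n')\in\Omega\}$. This function is supported
on $\A$, takes values in $[0,1]$, and has sum at least $\gamma N$.
For each shift $y$ supplied by Proposition~\ref{prop:cancellation},
\[
 \Re\sum_nv(n)\overline{\psi(n)}\psi(n+y)
 \ge\Bigl(\frac34-\frac14\Bigr)\sum_nv(n)\ge\frac{\gamma N}2 .
\]
Square, sum over these $y$, and use Parseval's identity. Writing
$\psi_0=\psi\one_{[1,4N]}$, we find
\[
 \frac{c\gamma^2N^3}{4}
 \le\int_0^1|\widehat{v\psi}|^2\,|\widehat\psi_0|^2
 \le N\|\widehat\psi_0\|_\infty^2 .
\]
Theorem~\ref{thm:inverse} applies at $x=4N$ with an integer $L$
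independent of $N$ and $\xi$. For fixed $\xi$, pass to a subsequence
of $N$ on which the character is constant and the numbers $t$
converge. Fatou's lemma gives
\begin{equation}\label{eq:pretentious}
 \D(\xi\circ f,\chi_\xi(n)n^{it_\xi})\le L,
\end{equation}
where $\chi_\xi$ has modulus at most $L$ and $|t_\xi|\le L$.

\emph{The exact values.}
Put $M=L!$, so that every $\chi_\xi^M$ is principal.
By \eqref{eq:product-distance} and \eqref{eq:pretentious},
\begin{equation}\label{eq:power-distance}
 \D\bigl((\xi\circ f)^M,n^{iMt_\xi}\bigr)\le L'
\end{equation}
for a constant $L'$ independent of $\xi$. For $j\ge1$, the function
$(\xi\circ f)^{jM}$ is consequently at finite distance from both
$n^{ijMt_\xi}$ and $n^{iMt_{\xi^j}}$. Thus $jt_\xi=t_{\xi^j}$.
The right side is bounded as $j$ varies, so $t_\xi=0$.

Integrate the square of \eqref{eq:power-distance} over the compact
dual of the discrete group $\C^\times$. Orthogonality of characters
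gives
\[
 \sum_{\ell:\ f(\ell)^M\ne1}\frac1\ell\le L'^{\,2}.
\]
Finally take $\xi(z)=z/|z|$ and $\chi=\chi_\xi$. Outside a thin set,
$f(\ell)\overline{\chi(\ell)}$ is an $M$th root of unity. Each prime
at which this root differs from $1$ contributes $\gg_M1/\ell$ to the
convergent series in \eqref{eq:pretentious}. These primes therefore
also form a thin set.
\end{proof}

\begin{corollary}[Values outside a thin set]\label{cor:values}
If $Z$ is thin, then there are a primitive Dirichlet character $\chi$,
an exponent $\kappa\in\{0,1\}$ and a thin set $S$ such that
\begin{equation}\label{eq:prime-values}
 f(\ell)=\chi(\ell)\,\ell^\kappa\qquad(\ell\notin S).
\end{equation}
The character of modulus one is allowed.
\end{corollary}
\begin{proof}
If $f(a)\ne a$ for one of the integers $a$ considered above, apply
Proposition~\ref{prop:character} and replace its character by the
primitive character inducing it. Otherwise $f(\ell)=\ell$ for all
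$\ell>a_0$ with $\ell\equiv1\pmod3$. Also
$f(\ell)f(\ell')=\ell\ell'$ for all distinct primes $\ell,\ell'>a_0$
congruent to $2$ modulo $3$. On the latter primes, $f(\ell)/\ell$ is
therefore a constant equal to $1$ or $-1$. This is
\eqref{eq:prime-values} with $\kappa=1$ and with $\chi$ of modulus
$1$ or $3$.
\end{proof}

\section{The classification}
\label{sec:classification}

It remains to remove the character and the exceptional set from
\eqref{eq:prime-values}, and to determine $f$ at prime powers.
For this we fix one element $b\in B$ at a time.

\subsection{Shifted primes with a prescribed factor}

Call a positive integer $u$ \emph{admissible for $b$} if $(u,b)=1$ and
$ub$ is even. In this section $u$ need not be a power of two.

\begin{lemma}\label{lem:shifted}
Let $S$ be thin, let $u$ be admissible for $b$, and suppose that
$x(ux-b)$ is coprime to $r$. There are infinitely many primes
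$p\notin S$ such that $p+b=um$, where $m\equiv x\pmod r$ is squarefree,
is coprime to $u$, and has no prime factor in $S$.
\end{lemma}
\begin{proof}
Require $m\equiv x\pmod r$, and $m\equiv1\pmod\ell$ for each
$\ell\mid ub$ with $\ell\nmid r$. These conditions put $p=um-b$ in a
reduced residue class. Next require $\ell^2\nmid m$ for all other
primes $\ell\le w$, and $\ell\nmid m$ for those in $S$. Since $S$ is
thin, the resulting primes have relative density bounded below by a
positive constant independent of $w$.

Consider the primes $p\le X$ that violate a condition at some
$\ell>w$. We use the standard upper bound sieve estimates of
\cite{HR}, with constants that may depend on $b$. The number with
$\ell^2\mid p+b$ is $O(\pi(X)/w+X^{3/4})$, by the Brun--Titchmarsh
inequality for $\ell\le X^{1/4}$ and trivial counting for larger
$\ell$. Let $0<\varepsilon<1/2$. The number for which $p+b$ has a
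factor $\ell\in S\cap(w,X^{1-\varepsilon}]$ is
\[
 \ll\varepsilon^{-1}\pi(X)\sum_{\ell\in S,\ \ell>w}\frac1\ell ,
\]
again by Brun--Titchmarsh. If $p+b=j\ell$ with
$\ell>X^{1-\varepsilon}$, then $j\le2X^\varepsilon$. The sieve bound
for the pair $\ell$, $j\ell-b$ limits the number of these primes to
\[
 \ll\frac{X}{\log^2X}\sum_{j\le2X^\varepsilon}\frac1{\varphi(j)}
 \ll\varepsilon\pi(X)
\]
for large $X$. Choose $\varepsilon$ small and then $w$ large. The
primes satisfying all the conditions on $m$ then have positive lower
relative density. Their reciprocals have divergent sum, so infinitely
many of them lie outside $S$.
\end{proof}

Suppose now that \eqref{eq:main} and \eqref{eq:prime-values} hold, and
let $r$ be the conductor of $\chi$. Substituting the primes of
Lemma~\ref{lem:shifted} in \eqref{eq:main} gives
\begin{equation}\label{eq:local}
 f(u)\chi(x)\,m^\kappa=\chi(ux-b)\,(um-b)^\kappa+h(b)
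\end{equation}
for infinitely many $m$. This holds whenever $b\in B$, the integer
$u$ is admissible for $b$, and $(x(ux-b),r)=1$.

\begin{proposition}\label{prop:conductor}
If the elements of $B$ have greatest common divisor one, then $r=1$.
\end{proposition}
\begin{proof}
Suppose that $r>1$. Choose $b\in B$ that is not divisible by some
prime factor of $r$. Write $r=r_1r_2$, where $(r_1,b)=1$ and every
prime factor of $r_2$ divides $b$. Then $r_1>1$, and
$\chi=\chi_1\chi_2$ with $\chi_i$ primitive modulo $r_i$.

Put $u_0=r_1$ if $b$ is even, and $u_0=2r_1$ if $b$ is odd. This
integer is admissible for $b$. With $u=u_0$, every unit $x$ modulo
$r$ is allowed in \eqref{eq:local}, and
\[
 \chi(u_0x-b)=\chi_1(-b)\chi_2(u_0x-b)
\]
is independent of $x$ modulo $r_1$. If $\kappa=1$, comparison of the
coefficients of $m$ gives $f(u_0)\chi(x)=u_0\chi(u_0x-b)\ne0$.
This is impossible, since $\chi_1$ is not constant on the units.

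Hence $\kappa=0$, and \eqref{eq:local} reads
\begin{equation}\label{eq:local-zero}
 f(u)\chi(x)=\chi(ux-b)+h(b).
\end{equation}
Varying $x$ modulo $r_1$ shows that $f(u_0)=0$. Thus
$\chi_2(u_0x-b)$ is constant. The map $x\mapsto u_0x-b$ permutes the
units modulo $r_2$, so $r_2=1$. We have proved
\begin{equation}\label{eq:first-consequences}
 (b,r)=1,\qquad f(u_0)=0,\qquad h(b)=-\chi(-b).
\end{equation}

\emph{Composite conductor.}
Write $r=\ell r'$ with $r'>1$. Take $u=2r'$ if $b$ and $r$ are both
odd, and $u=r'$ otherwise. An even conductor is divisible by $4$, so
$u$ is admissible for $b$. By primitivity there is a unit $v$ modulo
$r$ with $v\equiv-b\pmod{r'}$ and $\chi(v)\ne\chi(-b)$. Then
$(v+b)/r'$ and $u/r'$ are both coprime to $\ell$. We may therefore
choose a unit $x$ modulo $r$ with $ux-b\equiv v\pmod r$. By
primitivity again, there is a unit $z\equiv1\pmod\ell$ with
$\chi(z)\ne1$. Since $uxz\equiv ux\pmod r$, equations
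\eqref{eq:local-zero} and \eqref{eq:first-consequences} give
\[
 f(u)\chi(x)=f(u)\chi(xz)=\chi(v)-\chi(-b)\ne0,
\]
a contradiction.

\emph{Prime conductor.}
Here $r\ge3$. Let $u$ be admissible for $b$ and coprime to $r$. Sum
\eqref{eq:local-zero} over the $r-2$ classes $x$ with
$ux\not\equiv0,b\pmod r$. The result is
\[
 -f(u)\chi(b)\overline{\chi(u)}=-\chi(-b)-(r-2)\chi(-b),
\]
so $|f(u)|=r-1\ge2$. In particular $u=1$ is not admissible, and $b$ is
odd. Now $f(2)\ne0$ and $f(2r)=f(u_0)=0$, whence $f(r)=0$. The integer
$r+b$ is admissible for $b$ and coprime to $r$, so $|f(r+b)|\ge2$.
But \eqref{eq:main} at the prime $p=r$ gives $|f(r+b)|=|h(b)|=1$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main:classification}]
If $Z$ is not thin, Proposition~\ref{prop:zeros} gives (iii).
Otherwise Corollary~\ref{cor:values} and
Proposition~\ref{prop:conductor} give \eqref{eq:local} with $\chi=1$.
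For every prime $\ell$ there is $b\in B$ with $\ell\nmid b$. Thus each
$2^j$ with $j\ge1$ is admissible for an element of $B$. For odd
$\ell$, the same is true of $\ell^j$ or $2\ell^j$.

If $\kappa=1$, the coefficient of $m$ in \eqref{eq:local} gives
$f(u)=u$ for every admissible $u$. This determines $f$ first at the
powers of two and then at all odd prime powers, proving (i).

If $\kappa=0$, then $f(u)=1+h(b)$ whenever $u$ is admissible for $b$.
For even $b$, the choice $u=1$ gives $h(b)=0$. For odd $b$, we have
$f(2^j)=1+h(b)$ for all $j\ge1$, and this number is nonzero by
hypothesis. Comparing $u=2$ with $u=2(2+b)$ gives $f(2+b)=1$.
Equation \eqref{eq:main} at $p=2$ now reads $1=1+2h(b)$. Hence $h=0$,
and $f(u)=1$ for every admissible $u$. This proves (ii).

The three alternatives are mutually exclusive. In the final assertion
of the theorem, $f$ is nonzero at an even integer and $h\ne0$, so (i)
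holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:powers}]
The $k$th powers form a Hua set containing $1$. Taking $m=1$ and
$p=2,3$ gives $f(4)=f(2)+2$, so $f$ is nonzero at an even integer.
Apply Theorem~\ref{main:classification} with $h(b)=f(b)$. Since
$h(1)=1$, only alternative (i) is possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:shift}]
The set $B=\{q+n_0:q\text{ prime}\}$ is a Hua set, and it contains the
consecutive integers $n_0+2$ and $n_0+3$. Equation \eqref{eq:main}
holds with $h(q+n_0)=f(q)+f(n_0)$.

Suppose first that $f$ is nonzero at an even integer. The constant
function $1$ does not satisfy the equation. In alternative (iii) of
Theorem~\ref{main:classification}, the identity $h=0$ makes $f$
constant on the primes, and so zero at every prime. This is excluded,
and (i) follows.

It remains to rule out that $f$ vanishes at all even integers.
If $n_0$ is even, taking $p=q$ then gives $f(p)=0$ for every prime,
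contrary to hypothesis. If $n_0$ is odd, taking $q=2$ gives $f(p)=z$
for all odd primes $p$, where $z=-f(n_0)$. By hypothesis $z\ne0$.
Moreover $f(p+q+n_0)=z$ for all odd primes $p,q$. Almost all even
integers are sums of two odd primes \cite[Ch.~3]{Vaughan}, so
$f(n)=z$ for all odd $n$ outside a set of density zero. For each odd
$a$ we can therefore find $n$ coprime to $a$ with $f(n)=f(an)=z$.
Hence $f(a)=1$. This gives $z=f(3)=1$ and also $z=-f(n_0)=-1$, a
contradiction.
\end{proof}

\begin{example}[The hypotheses of Theorem~\ref{main:classification}]
\label{ex:hypotheses}
Some size condition on $B$ is needed. Define a completely
multiplicative function by $f(2)=-1$, $f(3)=0$, and recursively
$f(p)=f(p+1)-1$ for $p\ge5$. It satisfies \eqref{eq:main} with
$B=\{1\}$ and $h(1)=1$.

For the condition on the common divisor, take $B=4\N$. Let $f(n)=n$
if $4\nmid n$, and $f(n)=0$ otherwise. No sum $p+b$ is divisible by
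$4$, so \eqref{eq:main} holds with $h(b)=b$.

Finally, let $f$ agree with the Liouville function $\lambda$ on the
odd integers and vanish on the even integers. The set
$B=\{b\text{ odd}:\lambda(b+2)=1\}$ has positive density and contains
$7$ and $13$. For every $b\in B$ and every prime $p$, including
$p=2$, we have $f(p+b)=f(p)+1$. Thus the nonvanishing hypothesis is
also needed.
\end{example}

\section{Further questions}
\label{sec:questions}

The bound \eqref{eq:hua} forces $|B_N|\gg N^{1/s}$. Polynomial growth
alone does not supply the almost periods of Lemma~\ref{lem:periods}.

\begin{question}
Does Theorem~\ref{main:classification} remain true if the Hua
condition is replaced by $|B\cap[1,N]|\gg N^\delta$ for some
$\delta>0$?
\end{question}

Proposition~\ref{prop:differences} applies without multiplicativity,
but it controls only most integers. In
Section~\ref{sec:classification}, multiplicativity was used to pass
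from such information to individual values.

\begin{question}
For general $k$, what are all the complex-valued solutions of
$f(p+m^k)=g(p)+h(m)$ when none of the three functions is assumed to be
multiplicative?
\end{question}

For the equation to constrain $g$ at a given prime $p$, some sum
$p+m^k$ must have a second representation. A complete answer therefore
involves the existence of primes $p+m^k-n^k$ with $m\ne n$ for each
fixed $p$, which our averaging argument does not address.

\begin{thebibliography}{99}
\small
\bibitem{Bourgain}
J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares},
Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{CFYZ}
Y.-G.~Chen, J.-H.~Fang, P.~Yuan and Y.~Zheng,
\emph{On multiplicative functions with $f(p+q+n_0)=f(p)+f(q)+f(n_0)$},
J. Number Theory \textbf{165} (2016), 270--289.

\bibitem{DKP}
J.-M.~De Koninck, I.~K\'atai and B.~M.~Phong,
\emph{A new characteristic of the identity function},
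J. Number Theory \textbf{63} (1997), 325--338.

\bibitem{DS}
A.~Dubickas and P.~\v Sarka,
\emph{On multiplicative functions which are additive on sums of primes},
Aequationes Math. \textbf{86} (2013), 81--89.

\bibitem{Fang}
J.-H.~Fang, \emph{A characterization of the identity function with
equation $f(p+q+r)=f(p)+f(q)+f(r)$},
Combinatorica \textbf{31} (2011), 697--701.

\bibitem{GS}
A.~Granville and K.~Soundararajan, \emph{Large character sums:
pretentious characters and the P\'olya--Vinogradov theorem},
J. Amer. Math. Soc. \textbf{20} (2007), 357--384.

\bibitem{Green}
B.~Green, \emph{Roth's theorem in the primes},
Ann. of Math. \textbf{161} (2005), 1609--1636.

\bibitem{GT}
B.~Green and T.~Tao,
\emph{Restriction theory of the Selberg sieve, with applications},
J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem{Halasz}
G.~Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer
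zahlentheoretischer Funktionen},
Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem{HR}
H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods},
Academic Press, 1974.

\bibitem{Hua}
L.~K.~Hua, \emph{Additive Theory of Prime Numbers},
Transl. Math. Monogr. 13, Amer. Math. Soc., 1965.

\bibitem{KP}
I.~K\'atai and B.~M.~Phong, \emph{The functional equation
$f(\mathcal A+\mathcal B)=g(\mathcal A)+h(\mathcal B)$},
Ann. Univ. Sci. Budapest. Sect. Comput. \textbf{43} (2014).

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan,
\emph{Exponential sums with multiplicative coefficients},
Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{Nelson}
M.~Nelson, \emph{Additive relations and Betti growth in Goldbach rings},
arXiv preprint, November 2026.

\bibitem{Ruzsa}
I.~Z.~Ruzsa, \emph{General multiplicative functions},
Acta Arith. \textbf{32} (1977), 313--347.

\bibitem{Spiro}
C.~A.~Spiro, \emph{Additive uniqueness sets for arithmetic functions},
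J. Number Theory \textbf{42} (1992), 232--246.

\bibitem{Vaughan}
R.~C.~Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed.,
Cambridge University Press, 1997.
\end{thebibliography}
\end{document}
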